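\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Out}{\mathsf{Out}}
\newcommand{\Aut}{\mathsf{Aut}}
\newcommand{\Stab}{\mathsf{Stab}}
\newcommand{\MCG}{\mathcal{MCG}}
\newcommand{\F}{\mathcal F}
\newcommand{\HH}{\mathcal H}
\newcommand{\K}{\mathcal K}
\newcommand{\A}{\mathcal A}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\coindex}{coindex}
\DeclareMathOperator{\Ax}{Ax}
\DeclareMathOperator{\res}{res}

\title{Linear, polynomial and exponential distortion\\ for stabilizers in $\Out(F_n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

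\begin{document}
\maketitle

\begin{abstract}
Handel and Mosher showed that the stabilizer in $\Out(F_n)$ of the conjugacy class of a free factor is either a Lipschitz retract or at least exponentially distorted. We consider the stabilizer of any finite set of conjugacy classes of finitely generated subgroups. Its distortion is always at most exponential. If the subgroups are carried by a proper free factor system, or if they are all cyclic, then the stabilizer is either a Lipschitz retract or exactly exponentially distorted, and we determine which. For general subgroups this dichotomy is false: for all $n\ge3$ and $d\ge1$, some finitely generated subgroup of $F_n$ has a stabilizer whose distortion is polynomial of degree exactly $d$.
\end{abstract}

The \emph{distortion} of a finitely generated subgroup $\Gamma$ of a finitely generated group $G$ is the function
$$m\mapsto\max\{\,|\gamma|_\Gamma : \gamma\in\Gamma,\ |\gamma|_G\le m\,\},$$
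where $|\cdot|$ denotes word length. We write $f\preceq g$ if $f(m)\le Cg(Cm)+Cm$ for some $C$, and $f\simeq g$ if $f\preceq g\preceq f$. The subgroup is \emph{undistorted} if its distortion is $\preceq m$. This holds when $\Gamma$ is a \emph{Lipschitz retract} of $G$, that is, when some Lipschitz map $G\to\Gamma$ is the identity on $\Gamma$.

Let $F_n$ be free of rank $n\ge2$. For a finitely generated subgroup $H<F_n$, the stabilizer $\Stab[H]<\Out(F_n)$ of its conjugacy class is finitely generated \cite{McC,Ger,Kal,BFH23}. When $H$ is a proper, nontrivial free factor, Handel and Mosher \cite{HM13} proved that $\Stab[H]$ is a Lipschitz retract if $\rank(H)=n-1$, and is at least exponentially distorted otherwise. The two classes of examples treated since then fit the same pattern. Hamenst\"adt and Hensel \cite{HH} showed that the mapping class group of a once punctured orientable surface, which stabilizes the peripheral class, is a Lipschitz retract of $\Out(F_{2g})$. Hensel \cite{Hen} showed that for $n\ge4$ the stabilizer of a primitive cyclic splitting has distortion $\simeq2^m$.

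It is natural to ask whether every $\Stab[H]$ is either undistorted or exponentially distorted. We prove this, with an explicit criterion, unless $H$ is noncyclic and lies in no proper free factor. In that remaining case we show that it is false.

Call a subgroup $H$ of a free group $A$ \emph{almost characteristic} in $A$ if either $H$ has finite index, or $A$ has a basis $\{a,b\}$ and $H$ is generated by a nontrivial power of $aba^{-1}b^{-1}$. In both cases the stabilizer of $[H]$ has finite index in $\Out(A)$.

\begin{theorem}\label{ThmMain}
Let $H<F_n$ be nontrivial and finitely generated, and let $A$ be the smallest free factor containing $H$.
\begin{enumerate}
\item If $\rank(A)=n-1$ and $H$ is almost characteristic in $A$, then $\Stab[H]$ is a Lipschitz retract of $\Out(F_n)$.
\item In all other cases with $A\ne F_n$, the distortion of $\Stab[H]$ is $\simeq2^m$.
\item If $A=F_n$ and $H$ is cyclic, then $\Stab[H]$ is a Lipschitz retract of $\Out(F_n)$.
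\item If $A=F_n$ and $H$ is not cyclic, then the distortion of $\Stab[H]$ is $\preceq2^m$. For every $n\ge3$ and every integer $d\ge1$ there is such an $H$ for which it is $\simeq m^d$.
\end{enumerate}
\end{theorem}

Theorem~\ref{ThmMain} follows from four results, the first three of which allow several subgroups at once:
\begin{itemize}
\item[$*$] Theorem~\ref{ThmUpper} gives the exponential upper bound for all stabilizers.
\item[$*$] Theorem~\ref{ThmNonfilling} finds the distortion whenever the subgroups are carried by a proper free factor system.
\item[$*$] Theorem~\ref{ThmFilling} gives a Lipschitz retraction for filling sets of conjugacy classes. This completes the classification for McCool groups (Corollary~\ref{CorMcCool}).
\item[$*$] Theorem~\ref{ThmPoly} produces all polynomial degrees.
\end{itemize}

\subsection*{Stabilizers of subgroup systems.}
A \emph{system} in $F_n$ is a finite nonempty set $\HH$ of conjugacy classes of nontrivial finitely generated subgroups. We write $\Stab(\HH)$ for the subgroup of $\Out(F_n)$ fixing each member of $\HH$. It has finite index in the setwise stabilizer, so the results below hold for that group too. The \emph{support} of $\HH$ is the smallest free factor system $\F=\{[A_1],\dots,[A_k]\}$ such that each member of $\HH$ is conjugate into some $A_i$, and $\HH$ \emph{fills} if its support is $\{[F_n]\}$. As in \cite{HM13},
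$$\coindex(\F)=(n-1)-\sum_{i=1}^k(\rank(A_i)-1).$$

\begin{theorem}\label{ThmUpper}
For every system $\HH$, the distortion of $\Stab(\HH)$ in $\Out(F_n)$ is $\preceq2^m$.
\end{theorem}

\begin{theorem}\label{ThmNonfilling}
Let $\HH$ be a system that does not fill, with support $\F$.
\begin{enumerate}
\item If $\coindex(\F)=1$ and each member of $\HH$ is almost characteristic in the component of $\F$ containing it, then $\Stab(\HH)$ is a Lipschitz retract of $\Out(F_n)$.
\item Otherwise the distortion of $\Stab(\HH)$ is $\simeq2^m$.
\end{enumerate}
\end{theorem}

The case $\HH=\F$ is the theorem of \cite{HM13} on free factor systems, now with the exact distortion. We use that theorem in the proof. The new lower bound is the one in coindex~$1$. There $\Stab(\F)$ is undistorted, but imposing any further condition of infinite index of this kind makes the distortion exponential.

\subsection*{McCool groups.}

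\begin{theorem}\label{ThmFilling}
If $\HH$ is a filling system of cyclic subgroups, then $\Stab(\HH)$ is a Lipschitz retract of $\Out(F_n)$.
\end{theorem}

This includes the mapping class group of every compact surface with fundamental group $F_n$, orientable or not, with any number of boundary components. A free factor system of coindex~$1$ whose components have rank at most~$2$ exists only when $n\le4$. Theorems~\ref{ThmNonfilling} and~\ref{ThmFilling} therefore give:

\begin{corollary}\label{CorMcCool}
The stabilizer of a finite nonempty set of nontrivial conjugacy classes in $F_n$ is either a Lipschitz retract of $\Out(F_n)$ or has distortion $\simeq2^m$. For $n\ge5$ it is undistorted if and only if the set fills. For a single conjugacy class this criterion holds for all $n\ge4$.
\end{corollary}

The dichotomy extends to the group of outer automorphisms that act by conjugation on each of finitely many finitely generated subgroups, because such a group is the stabilizer of a finite set of conjugacy classes \cite[Corollary~1.6]{GLb}.

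\subsection*{Polynomial distortion.}

\begin{theorem}\label{ThmPoly}
For all $n\ge3$ and $d\ge2$ there is a finitely generated subgroup $H<F_n$ such that $\Stab[H]$ has distortion $\simeq m^d$ in $\Out(F_n)$.
\end{theorem}

By Theorems~\ref{ThmNonfilling} and~\ref{ThmFilling}, such an $H$ fills and is not cyclic. Degree $d=1$ in Theorem~\ref{ThmMain}(4) is realized by any subgroup of finite index. We do not classify the noncyclic filling case. In particular we do not know whether any distortion other than $m^d$ and $2^m$ occurs there.

\subsection*{Methods of proof.}
The retractions rest on an idea from \cite{HM13}: a point of a tree that is specified by ends of $F_n$ behaves naturally under collapse maps. We combine it with Dunwoody's tracks \cite{Dun} to retract the spine of outer space onto the filling arc systems of a surface. This replaces the sphere systems of \cite{HH}; see \cite{BI} for a related retraction onto the arc graph. The general filling case is reduced to surfaces and twists by the JSJ theory of Guirardel and Levitt \cite{GLa}. Twists are measured by Lipschitz functions like those of \cite{Ali,CP}.

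The upper bound is a quantitative form of the peak reduction argument of McCool \cite{McC} and Gersten \cite{Ger}. The weights that we use play the role of the lexicographic norms of \cite{CV,BFH23}.

The remaining estimates concern the length of the inner automorphism $i_w\colon g\mapsto wgw^{-1}$. If $i_w$ is a product of $m$ generators of a group of automorphisms, then $w$ is covered by $O(m)$ segments of axes of primitive elements. For the exponential lower bound we find a word that none of these axes can contain. For Theorem~\ref{ThmPoly} we bound the length of the segments that can be read in a chain of $2d-2$ doubled edges. Each Dehn twist lengthens a word by a factor $O(m)$, but also widens by two the part of the chain that it occupies.

\subsection*{Contents.}
Section~\ref{SecPrelim} fixes notation and recalls what we need from \cite{HM13}. Section~\ref{SecSurface} treats surfaces, and Section~\ref{SecFilling} deduces Theorem~\ref{ThmFilling}. Theorems~\ref{ThmUpper}, \ref{ThmNonfilling} and~\ref{ThmPoly} are proved in Sections~\ref{SecUpper}, \ref{SecNonfilling} and~\ref{SecPoly}, which do not depend on Sections~\ref{SecSurface} and~\ref{SecFilling}.

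\section{Preliminaries}\label{SecPrelim}

\subsection{Distortion}
Word metrics are taken right invariant. The letter $C$ denotes a constant depending only on the data fixed at the time; it may change from line to line.

We use three elementary facts. Commensurable subgroups of $G$ have equivalent distortion, and if one is a Lipschitz retract then so is the other. A Lipschitz map $G\to\Gamma$ that moves the elements of $\Gamma$ a bounded distance can be altered to a Lipschitz retraction. If $\Gamma<G'<G$ and $G'$ is undistorted in $G$, then $\Gamma$ has equivalent distortion in $G'$ and in $G$.

\subsection{Free factor systems}\label{SecFFS}
Every set of conjugacy classes of elements or subgroups has a unique support \cite[Section~2.6]{BFH00}. An outer automorphism preserving the set therefore preserves its support.

\begin{theorem}[\cite{HM13}]\label{ThmHM}
Let $\F$ be a proper free factor system of $F_n$.
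\begin{enumerate}
\item If $\coindex(\F)=1$, then $\Stab(\F)$ is a Lipschitz retract of $\Out(F_n)$.
\item If $\coindex(\F)\ge2$, there are $\phi_m\in\Stab(\F)$ with $|\phi_m|_{\Out(F_n)}\le Cm$ and $|\phi_m|_{\Stab(\F)}\ge2^m$.
\end{enumerate}
\end{theorem}

The quantitative form of (2) is what is proved in \cite[Section~4.3]{HM13}. In coindex~$1$ there are two possibilities \cite[Sections~3.1 and~4.1]{HM13}.
\begin{itemize}
\item $\F=\{[A],[B]\}$ and $F_n=A*B$. Then $(\Phi,\Psi)\mapsto[\Phi*\Psi]$ identifies $\Aut(A)\times\Aut(B)$ with $\Stab(\F)$.
\item $\F=\{[A]\}$ and $F_n=A*B$ with $B=\la t\ra$. Then the elements of an index~$2$ subgroup of $\Stab(\F)$ have unique representatives that preserve $A$ and send $t$ into $tA$.
\end{itemize}
In both cases, restricting these representatives to $A$ gives a homomorphism
$$r\colon\Stab^+(\F)\to\Aut(A)$$
on a subgroup $\Stab^+(\F)$ of index at most~$2$. It has the section $\iota(\Phi)=[\Phi*\mathrm{id}_B]$.

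\subsection{The spine of outer space}
For a nontrivial free group $F$ of finite rank, let $\K(F)$ be the $1$-skeleton of the spine of outer space \cite{CV}. Its vertices are the free, minimal actions of $F$ on simplicial trees, up to equivariant homeomorphism. In rank at least~$2$ we give these trees the cell structure with no vertices of valence~$2$. Two trees are adjacent if one is obtained from the other by collapsing an invariant set of edges. The group $\Out(F)$ acts on the right: in $T\cdot[\Phi]$ the element $g$ acts as $\Phi(g)$ does in $T$. The graph is connected and locally finite, and the action is proper and cocompact. So each orbit map $\phi\mapsto T\phi$ is a quasi-isometry.

A collapse $T\to T'$ sends geodesics onto geodesics, by deleting the collapsed edges, and respects the identifications of $\partial T$ and $\partial T'$ with $\partial F$. For $c\ne1$ and $\xi\in\partial F-\{c^{\pm\infty}\}$, let $p_T(c,\xi)$ be the median of $c^{+\infty},c^{-\infty},\xi$ in $T$. This is a vertex on the axis of $c$, and
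\begin{equation}\label{EqMedian}
\text{a collapse $T\to T'$ sends $p_T(c,\xi)$ to $p_{T'}(c,\xi)$.}
\end{equation}

For a nontrivial finitely generated $B<F$, let $T^B$ be the minimal $B$-invariant subtree. A collapse $T\to T'$ restricts to a map of $T^B$ onto $T'^B$ that collapses an invariant subforest. If $\Phi(B)=B$, then $(T\cdot[\Phi])^B=T^B\cdot[\Phi|_B]$. This proves:

\begin{lemma}\label{LemRestrict}
The map $T\mapsto T^B$ from the vertices of $\K(F)$ to those of $\K(B)$ is $1$-Lipschitz. If $\Phi\in\Aut(F)$ preserves $B$, then $|[\Phi|_B]|_{\Out(B)}\le C|[\Phi]|_{\Out(F)}+C$. \qed
\end{lemma}

\section{Mapping class groups in $\Out(F_n)$}\label{SecSurface}

Let $S$ be a compact connected surface, possibly nonorientable, with $\partial S\ne\emptyset$ and $\chi(S)<0$. Put $F=\pi_1S$. We regard the group $\MCG(S)$ of isotopy classes of homeomorphisms of $S$ as a subgroup of $\Out(F)$.

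An \emph{arc system} is a set of isotopy classes of essential properly embedded arcs having disjoint representatives. It \emph{fills} if it cuts $S$ into discs. Let $\A(S)$ be the graph whose vertices are the filling arc systems, with edges given by inclusion. The tree $T_\alpha$ dual to the lift of a filling system $\alpha$ to $\wt S$ is a vertex of $\K(F)$. The map $\alpha\mapsto T_\alpha$ embeds $\A(S)$ equivariantly in $\K(F)$, and $\MCG(S)$ acts on $\A(S)$ properly and cocompactly.

\begin{proposition}\label{PropSurface}
There is a map $R$ from the vertices of $\K(F)$ to the vertices of $\A(S)$ such that $R(T_\alpha)=\alpha$ for all $\alpha$, and $R(T')\subset R(T)$ for every collapse $T\to T'$.
\end{proposition}

In particular $R$ is $1$-Lipschitz. It follows that $\A(S)$ is connected, and hence quasi-isometric to $\MCG(S)$.

\paragraph{Defining $R$.}
Fix a triangulation of $S$, with identifications allowed among the faces of a triangle, having one vertex on each boundary component and no other vertices. For each vertex choose a lift $x\in\wt S$, a generator $c_x$ of the stabilizer of the boundary line through $x$, and a point $\xi_x\in\partial F-\{c_x^{\pm\infty}\}$.

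Given $T$, define an equivariant map $h_T\colon\wt S\to T$ as follows. Put $h_T(x)=p_T(c_x,\xi_x)$ and extend equivariantly to all vertices. Map each edge linearly to a geodesic. Map each triangle to the tripod spanned by the images of its vertices, so that the preimage of each edge midpoint in the tripod is a single normal arc. The boundary edge $[x,c_xx]$ goes to a fundamental segment of the axis of $c_x$. Therefore $h_T$ maps each boundary line homeomorphically onto the axis of its stabilizer.

The preimage of the set of edge midpoints of $T$ descends to a compact, properly embedded, normal $1$-manifold $\lambda(T)\subset S$. Since $F$ acts freely on $T$, the preimage in $\wt S$ of a single midpoint is compact. Let $R(T)$ be the set of isotopy classes of essential arcs in $\lambda(T)$.

\paragraph{The system $R(T)$ fills.}
A closed component of $\lambda(T)$ has compact lifts, so it bounds a disc. An inessential arc cuts off a disc. None of these discs contains an essential arc. Hence a loop disjoint from the essential arcs of $\lambda(T)$ can be homotoped off all of $\lambda(T)$. The corresponding element of $F$ then preserves a component of the complement of the midpoints in $T$. That component contains exactly one vertex, so the element is trivial. Thus the essential arcs cut $S$ into discs.

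\paragraph{Collapses.}
Let $T\to T'$ be a collapse, and let $\lambda_0\subset\lambda(T)$ be the part lying over the edges that are not collapsed. By \eqref{EqMedian}, for each edge $[x,y]$ of $\wt S$ the geodesic $[h_{T'}(x),h_{T'}(y)]$ is obtained from $[h_T(x),h_T(y)]$ by deleting the collapsed edges. So $\lambda_0$ and $\lambda(T')$ meet each edge of the triangulation in the same number of points. Being normal, they are isotopic. Hence $R(T')\subset R(T)$.

\paragraph{The map $R$ is a retraction.}
Let $T=T_\alpha$, and let $e$ be the edge dual to a lift $\tilde a$ of an arc $a\in\alpha$. The endpoints of $\tilde a$ lie on two distinct boundary lines, and these are exactly the boundary lines whose axes contain $e$. The preimage under $h_T$ of the midpoint of $e$ is therefore a compact $1$-manifold with two boundary points, one on each of these lines. It contains exactly one arc. The projection of that arc is homotopic, hence isotopic, to $a$. So $R(T_\alpha)=\alpha$, which proves Proposition~\ref{PropSurface}. \qed

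\section{Stabilizers of filling conjugacy classes}\label{SecFilling}

Here we prove Theorem~\ref{ThmFilling}. To say that $\HH$ fills is to say that $F_n$ is one-ended relative to $\HH$. We may therefore use the canonical JSJ tree and the resulting description of the stabilizer, which for free groups read as follows.

\begin{theorem}[{\cite[Sections~3.3 and~4, Corollary~4.9]{GLa}}]\label{ThmJSJ}
Let $\HH$ be a filling system of cyclic subgroups. There are a cocompact simplicial $F_n$-tree $Z$, possibly a point, and a finite index subgroup $\Gamma<\Stab(\HH)$ that preserves $Z$ and acts trivially on $Z/F_n$, with these properties.
\begin{enumerate}
\item The vertex stabilizers $G_v$ are finitely generated. Each edge has infinite cyclic stabilizer, and joins a vertex whose stabilizer is a maximal cyclic subgroup to a vertex whose stabilizer is nonabelian.
\item Certain nonabelian vertex groups $G_1,\dots,G_s$ are fundamental groups of compact surfaces $S_1,\dots,S_s$, and restriction to them defines a homomorphism $\rho\colon\Gamma\to\prod_i\MCG(S_i)$ whose image has finite index.
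\item Each element of $N=\ker\rho$ acts on each nonabelian vertex group as a conjugation.
\end{enumerate}
\end{theorem}

It suffices to retract $\Out(F_n)$ to $\Gamma$. We do so by finding coordinates on $\Gamma$ that extend to Lipschitz functions on $\K(F_n)$.

\subsection{Twist coordinates}
By a \emph{pair} we mean an ordered pair $(u,v)$ of distinct vertices of $Z$ adjacent to a common vertex with cyclic stabilizer $\la c\ra$. Vertices with cyclic stabilizer have finite valence, so there are finitely many orbits of pairs.

Let $\Theta$ represent $\tau\in N$. On each nonabelian vertex group $G_u$ it is conjugation by a unique element $g_u$. For a pair $(u,v)$, the group $G_u\cap G_v$ contains a nontrivial power of $c$, and $g_u^{-1}g_v$ commutes with that power. Hence
$$g_u^{-1}g_v=c^{\,k_{u,v}(\tau)}$$
for an integer $k_{u,v}(\tau)$, which does not depend on $\Theta$. If we choose $\Theta$ with $g_u=1$, then $\Theta$ is the identity on $G_u$, fixes $c$, and is conjugation by $c^{k_{u,v}(\tau)}$ on $G_v$. This shows that $k_{u,v}$ is a homomorphism.

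Let $\Phi$ represent $\phi\in\Gamma$ and induce the automorphism $f$ of $Z$. Then $\Phi\Theta\Phi^{-1}$ is conjugation by $\Phi(g_u)$ on $G_{fu}$, so
$$|k_{fu,fv}(\phi\tau\phi^{-1})|=|k_{u,v}(\tau)|.$$
Taking $\Phi$ inner, we see that $|k_{u,v}(\tau)|$ depends only on the orbit of the pair. Choose orbit representatives $(u_i,v_i)$, $1\le i\le l$, with generators $c_i$. They give a homomorphism $k\colon N\to\Z^l$, and the supremum norm satisfies
\begin{equation}\label{EqConj}
\|k(\phi\tau\phi^{-1})\|=\|k(\tau)\|\qquad(\phi\in\Gamma,\ \tau\in N).
\end{equation}

The homomorphism $k$ is injective. Indeed, if $k(\tau)=0$ then all the $g_u$ are equal, because $Z$ is connected. So $\tau$ has a representative $\Theta$ that is the identity on the nonabelian normal subgroup generated by the $G_u$. For every $g$, the element $g^{-1}\Theta(g)$ centralizes that subgroup and so is trivial.

Now choose $\xi_i\in\partial G_{u_i}$ and $\eta_i\in\partial G_{v_i}$, both different from $c_i^{\pm\infty}$. For a vertex $T$ of $\K(F_n)$, order the axis of $c_i$ in the direction of translation and put
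$$t_i(T)=\max\{\,q\in\Z: c_i^{\,q}\,p_T(c_i,\xi_i)\le p_T(c_i,\eta_i)\,\},\qquad t=(t_1,\dots,t_l).$$

\begin{lemma}\label{LemTwist}
Each $t_i$ is $1$-Lipschitz, and $t(T\tau)=t(T)+k(\tau)$ for all $T$ and all $\tau\in N$.
\end{lemma}

\begin{proof}
A collapse $T\to T'$ is equivariant and weakly order preserving on the axis. With \eqref{EqMedian} this gives $t_i(T)\le t_i(T')\le t_i(T)+1$.

Represent $\tau$ by the automorphism $\Theta$ that is the identity on $G_{u_i}$. It fixes $c_i$ and $\xi_i$, and it sends $\eta_i$ to $c_i^{k_i(\tau)}\eta_i$. Passing from $T$ to $T\cdot[\Theta]$ therefore leaves the first point in the definition of $t_i$ in place and translates the second by $c_i^{k_i(\tau)}$.
\end{proof}

\subsection{Retracting $\Out(F_n)$ to $\Gamma$}
Let $\mathcal Y=\prod_i\A(S_i)$, on which $\rho(\Gamma)$ acts properly and cocompactly. Let $R_i$ be the map of Proposition~\ref{PropSurface} for $S_i$, and set
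$$\Lambda(T)=\bigl(R_i(T^{G_i})\bigr)_i\in\mathcal Y.$$
By Lemma~\ref{LemRestrict} the map $\Lambda$ is Lipschitz. Also $\Lambda(T\tau)=\Lambda(T)$ for $\tau\in N$.

Fix a tree $T_0$ and a vertex $y_0=(\alpha_i)$ of $\mathcal Y$. For $\phi\in\Gamma$, the distance from $(T_0\phi)^{G_i}=T_0^{G_i}\rho_i(\phi)$ to $T_{\alpha_i}\rho_i(\phi)$ does not depend on $\phi$. Applying $R_i$ gives
\begin{equation}\label{EqLambda}
d\bigl(\Lambda(T_0\phi),\,y_0\rho(\phi)\bigr)\le C\qquad(\phi\in\Gamma).
\end{equation}
Let $V\subset\R^l$ be the span of the lattice $k(N)$, and let $\pi\colon\R^l\to V$ be orthogonal projection. Define a Lipschitz map
$$\omega\colon\Out(F_n)\to\mathcal Y\times V,\qquad\omega(\phi)=\bigl(\Lambda(T_0\phi),\,\pi t(T_0\phi)\bigr).$$
We claim that $\omega|_\Gamma$ is a quasi-isometry. Granting this, we compose $\omega$ with a coarse inverse of $\omega|_\Gamma$. The result is a Lipschitz map $\Out(F_n)\to\Gamma$ that moves the elements of $\Gamma$ a bounded distance, and the theorem follows.

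\paragraph{The image is coarsely dense.}
Given $(y,x)\in\mathcal Y\times V$, use \eqref{EqLambda} to choose $\phi\in\Gamma$ with $\Lambda(T_0\phi)$ near $y$. Replacing $\phi$ by $\phi\tau$, with $\tau\in N$, preserves the first coordinate of $\omega(\phi)$ and adds $k(\tau)$ to the second. So the second can be brought near $x$.

\paragraph{The lower bound.}
Let $\phi,\phi'\in\Gamma$ and $D=1+d(\omega(\phi),\omega(\phi'))$. By \eqref{EqLambda}, the element $\rho(\phi'\phi^{-1})$ has length at most $CD$ in $\rho(\Gamma)$. Lift it to $\sigma\in\Gamma$ with $|\sigma|_\Gamma\le CD$. Then $\phi'=\sigma\phi\tau$ for some $\tau\in N$. By Lemma~\ref{LemTwist},
$$k(\tau)=\pi t(T_0\phi')-\pi t(T_0\sigma\phi).$$
Since $d(T_0\sigma\phi,T_0\phi)\le CD$, it follows that $\|k(\tau)\|\le CD$. By \eqref{EqConj} and the injectivity of $k$, we get $|\phi\tau\phi^{-1}|_N\le CD$. Hence $\phi'\phi^{-1}=\sigma\cdot\phi\tau\phi^{-1}$ has length at most $CD$ in $\Gamma$. This proves the claim and Theorem~\ref{ThmFilling}. \qed

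\section{The exponential upper bound}\label{SecUpper}

Here we prove Theorem~\ref{ThmUpper}. Fix a basis $a_1,\dots,a_n$. For a finite sequence $\mathcal X$ of conjugacy classes of finitely generated subgroups, let $c(\mathcal X)$ be the total number of edges in their core graphs over the rose. We use the following theorem of Gersten \cite{Ger,Kal}; see also \cite[Section~9]{DF}.
\begin{quote}
If $c(\mathcal X)$ is not minimal in the $\Out(F_n)$-orbit of $\mathcal X$, then $c(\tau\mathcal X)<c(\mathcal X)$ for one of the finitely many Whitehead automorphisms $\tau$.
\end{quote}

After conjugating $\Gamma=\Stab(\HH)$, we may assume that $c(\HH)$ is minimal in its orbit. Only finitely many sequences have a given length and a given value of $c$. So the set
$$M=\{\psi\in\Out(F_n):c(\psi\HH)=c(\HH)\}$$
is a finite union of cosets $\rho\Gamma$. Let $\mathcal R\ni1$ be a set of representatives.

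Let $\mathcal W$ consist of the cyclic groups generated by the elements $a_i$ and $a_ia_j$, $i<j$. Then $c(\phi\mathcal W)\le C^{|\phi|+1}$, where $|\phi|$ is length in $\Out(F_n)$. The set $E=\{\psi:c(\psi\mathcal W)\le c(\mathcal W)\}$ is finite. Indeed, if $[\Psi]\in E$ then the axes of the $\Psi(a_i)$ in the Cayley tree are pairwise boundedly close, so some vertex is moved a bounded distance by every $\Psi(a_i)$.

Given $\phi\in\Gamma$, put $q=c(\phi\mathcal W)+1$. Let $\mathcal X$ consist of $q$ copies of $\HH$ and one copy of $\mathcal W$, so that
$$c(\psi\mathcal X)=q\,c(\psi\HH)+c(\psi\mathcal W).$$
Gersten's theorem gives a sequence $\psi_0=\phi$, $\psi_{i+1}=\tau_i\psi_i$, with each $\tau_i$ a Whitehead automorphism, along which $c(\psi_i\mathcal X)$ strictly decreases until it reaches its minimum at some $\psi_l$. For every $i$,
$$c(\psi_i\mathcal X)\le c(\phi\mathcal X)<q\,(c(\HH)+1).$$
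This forces $\psi_i\in M$. It follows that $c(\psi_i\mathcal W)$ strictly decreases, so $l<q$. Also $c(\psi_l\mathcal X)\le c(\mathcal X)$, so $\psi_l\in E$.

Write $\psi_i=\rho_i\gamma_i$ with $\rho_i\in\mathcal R$ and $\gamma_i\in\Gamma$; then $\gamma_0=\phi$. The elements
$$\gamma_{i+1}\gamma_i^{-1}=\rho_{i+1}^{-1}\tau_i\rho_i\qquad\text{and}\qquad\gamma_l=\rho_l^{-1}\psi_l$$
lie in a finite subset of $\Gamma$ that does not depend on $\phi$. This subset therefore generates $\Gamma$, and with respect to it $|\phi|_\Gamma\le l+1\le q\le C^{|\phi|+1}+1$. \qed

\section{Stabilizers of nonfilling systems}\label{SecNonfilling}

For $P<\Out(A)$, write $\wh P$ for its preimage in $\Aut(A)$. The main step in the proof of Theorem~\ref{ThmNonfilling} is the following.

\begin{proposition}\label{PropInner}
Let $\HH$ be a system in a finite rank free group $A$, with a member $[H]$ that is not almost characteristic. Let $Q=\Stab(\HH)<\Out(A)$. Then there are $w_m\in A$ with $|i_{w_m}|_{\Aut(A)}\le Cm$ and $|i_{w_m}|_{\wh Q}\ge2^m/C-C$.
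\end{proposition}

Note that the hypothesis forces $\nu=\rank(A)\ge2$.

\subsection{Covering a word by axes}
Fix a basis $a_1,\dots,a_\nu$ of $A$, and write $\Ax(g)$ for the axis of $g$ in the Cayley tree. For a finitely generated $P<\Out(A)$, a \emph{$P$-line} is a line $\Ax(\Phi(c))$ with $\Phi\in\wh P$ and
$$c\in\mathcal C=\{a_1,\dots,a_\nu,\ a_1a_2,\dots,a_1a_\nu\}.$$
The set of $P$-lines is invariant under $A$. A reduced word is \emph{$P$-forbidden} if it cannot be read, in either direction, along any $P$-line.

\begin{lemma}\label{LemCover}
If the reduced word $w$ contains $q$ disjoint copies of a $P$-forbidden word, then $q\le C|i_w|_{\wh P}+1$.
\end{lemma}

\begin{proof}
Form a graph whose vertices are the $P$-lines, two being adjacent if they intersect. The group $A$ acts on it by isometries. For $\Phi\in\wh P$ put $\ell_\Phi=\Ax(\Phi(a_1))$.

If the axes of $g$ and $h$ are disjoint, then the axis of $gh$ meets both. So $d(\ell_\Phi,\Ax(\Phi(a_i)))\le2$ for each $i$. Since $\Phi(a_i)$ preserves its own axis, $d(\ell_\Phi,\Phi(a_i)\ell_\Phi)\le4$. Hence $d(\ell_\Phi,\Phi(g)\ell_\Phi)\le4|g|$ for all $g\in A$.

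Let $s$ belong to a fixed finite symmetric generating set of $\wh P$, and take $g=s(a_1)$. The union of the lines in a shortest path from $\ell_\Phi$ to $\Phi(g)\ell_\Phi$ is connected. So it contains $[x,\Phi(g)x]$ for any $x\in\ell_\Phi$, and this segment meets $\Ax(\Phi(g))=\ell_{\Phi s}$. Thus $d(\ell_\Phi,\ell_{\Phi s})\le4|s(a_1)|+1\le C$.

It follows that $\Ax(a_1)$ and $w\Ax(a_1)$ are at distance at most $C|i_w|_{\wh P}$. They contain the vertices $1$ and $w$ respectively. So $[1,w]$ is covered by at most $C|i_w|_{\wh P}+1$ subsegments of $P$-lines. Given a copy of a forbidden word, take one of these subsegments containing its first edge. That subsegment ends in the interior of the copy, so disjoint copies give distinct subsegments.
\end{proof}

\subsection{Forbidden primitive words}

\begin{lemma}\label{LemForbidden}
In the setting of Proposition~\ref{PropInner}, there are a finitely generated $P<\Out(A)$ containing a finite index subgroup of $Q$, a basis of $A$, and a cyclically reduced primitive word $p$, such that some power $p^M$ is $P$-forbidden.
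\end{lemma}

\begin{proof}
Every subgroup of $\Out(A)$ either virtually fixes the conjugacy class of a proper, nontrivial free factor, or contains a fully irreducible element \cite{HM20,Hor}.

\paragraph{Case 1: $Q$ virtually fixes a free factor.}
Choose the basis so that this factor is $B=\la a_1,\dots,a_r\ra$, with $1\le r<\nu$, and let $P=\Stab[B]$. Let $v$ be a reduced word in $a_{r+1},\dots,a_\nu$ that begins and ends with $a_\nu$, and that contains each reduced two-letter word in these generators, or its inverse. Put $p=a_1v$.

The Whitehead graph of a set of cyclically reduced words has vertices $a_i^{\pm1}$, and an edge from $x^{-1}$ to $y$ for each cyclic subword $xy$. Whitehead's lemma says that if $A=A'*A''$ nontrivially, and each of the words is conjugate into $A'$ or $A''$, then this graph is disconnected or has a cut vertex \cite{Sta}.

Let $c\in\mathcal C$ and $\Phi\in\wh P$; up to an inner automorphism, $\Phi(B)=B$. Either $c\in B$, or $c$ lies in a complementary free factor of $B$. The same is then true of $\Phi(c)$. So Whitehead's lemma applies to the set consisting of the cyclic reduction of $\Phi(c)$ and the nontrivial words of length at most~$2$ in $B$.

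Suppose that $p^2$ can be read on $\Ax(\Phi(c))$. Then the Whitehead graph of this set contains the complete graph on the letters of $B$, the complete graph on the remaining letters, and the two disjoint edges $\{a_\nu^{-1},a_1\}$ and $\{a_1^{-1},a_\nu\}$. It is connected and has no cut vertex, a contradiction. So $p^2$ is $P$-forbidden.

\paragraph{Case 2: $Q$ contains a fully irreducible element $\phi$.}
We use three facts about $\phi$.
\begin{itemize}
\item The iterates of a conjugacy class that is not periodic contain arbitrarily long leaf segments of the attracting lamination \cite{BH,BFH97}.
\item No finitely generated subgroup of infinite index carries that lamination \cite[Proposition~2.4]{BFH97}.
\item If some nontrivial class is periodic, then a power of $\phi$ is induced by a pseudo-Anosov homeomorphism of a compact surface $S$ with one boundary component \cite[Theorem~4.1]{BH}. The periodic classes are then the powers of $\partial S$.
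\end{itemize}
Since $H$ has infinite index and $\phi$ fixes $[H]$, every element of $H$ is periodic. So every element is conjugate to a power of $\partial S$. Distinct translates of one axis have bounded overlap, whereas a noncyclic subgroup has distinct axes with arbitrarily long overlap. Hence $H$ is cyclic.

If $\nu=2$, the commutator of a basis is periodic and is not a proper power, so it represents $\partial S$. Then $H$ would be almost characteristic. Therefore $\nu\ge3$.

The group $Q$ preserves the class of $\partial S$ up to inversion, so it is induced by homeomorphisms of $S$ \cite{ZVC}. Take $P=Q$, and take the basis given by a rose that is a spine of $S$. Each $a_i$ is a simple loop. For $i\ge2$, one of the two smoothings $a_1a_i^{\pm1}$ is simple, so after inverting some of the $a_i$ we may assume that all elements of $\mathcal C$ are simple. Give $S$ a hyperbolic metric with geodesic boundary. Every $P$-line then has the same endpoints as a lift of a simple closed geodesic. Consequently its endpoints do not link those of any of its translates in the circle bounding $\wt S$.

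There is a primitive element $p$ that is not simple. Indeed, as $\nu\ge3$, the surface $S$ is the boundary connected sum of a one-holed torus with one or more one-holed tori or M\"obius bands. So it contains a pair of pants or a one-holed M\"obius band whose fundamental group is a rank~$2$ free factor. Such a subsurface contains only finitely many isotopy classes of simple closed curves, but infinitely many primitive classes.

Take $p$ cyclically reduced. For some $g\in A$ the endpoints of $\Ax(p)$ and $g\Ax(p)$ are linked, and linking is an open condition. If arbitrarily high powers of $p$ could be read on $P$-lines, there would be $P$-lines $\ell$ converging to $\Ax(p)$. Eventually $\ell$ and $g\ell$ would be linked, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{PropInner}]
Take $P$, $p$ and $M$ from Lemma~\ref{LemForbidden}, and choose $\Psi\in\Aut(A)$ with $\Psi(a_1)=p$. By bounded cancellation \cite{Coo} there is $L\ge2$ with the following property: if a reduced word contains $q$ disjoint copies of $a_1^L$, then its reduced image under $\Psi$ contains $q$ disjoint copies of $p^M$.

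Let $\Theta$ be the automorphism $a_1\mapsto a_1^La_2$, $a_2\mapsto a_1$ fixing the other generators. The positive word $\Theta^m(a_1)$ contains at least $L^{m-1}$ disjoint copies of $a_1^L$. Put $w_m=\Psi\Theta^m(a_1)$. Then
$$i_{w_m}=\Psi\Theta^m\,i_{a_1}\,\Theta^{-m}\Psi^{-1}$$
has length at most $Cm$ in $\Aut(A)$. By Lemma~\ref{LemCover}, $2^{m-1}\le C|i_{w_m}|_{\wh P}+1$. Finally $|i_{w_m}|_{\wh P}\le C|i_{w_m}|_{\wh Q}$, since $\wh P\cap\wh Q$ has finite index in $\wh Q$ and contains the inner automorphisms.
\end{proof}

\subsection{Proof of Theorem~\ref{ThmNonfilling}}
Let $\F=\{[A_1],\dots,[A_k]\}$ and $\Gamma=\Stab(\HH)$. Free factors are malnormal, so the members of $\HH$ carried by $A_i$ determine a system $\HH_i$ in $A_i$. It is nonempty because $\F$ is the support. Let $Q_i<\Out(A_i)$ be its stabilizer. The group $\Gamma$ fixes each $[A_i]$, and it is the preimage of $\prod_iQ_i$ under the surjection
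$$\res\colon\Stab(\F)\to\prod_i\Out(A_i).$$

Under the hypothesis of (1), each $Q_i$ has finite index in $\Out(A_i)$. So $\Gamma$ has finite index in $\Stab(\F)$, and Theorem~\ref{ThmHM}(1) applies. For (2), by Theorem~\ref{ThmUpper} only the lower bound remains.

\paragraph{Coindex at least $2$.}
Take $\phi_m$ from Theorem~\ref{ThmHM}(2). By Lemma~\ref{LemRestrict}, $\res(\phi_m)$ has length at most $Cm$. Lift it to $\psi_m$ with $|\psi_m|_{\Stab(\F)}\le Cm$. Then $\phi_m\psi_m^{-1}\in\ker(\res)<\Gamma$. This element has length at most $Cm$ in $\Out(F_n)$ and at least $2^m-Cm$ in $\Stab(\F)$. So its length in $\Gamma$ is at least $(2^m-Cm)/C$.

\paragraph{Coindex $1$.}
Some $\HH_i$ has a member that is not almost characteristic. Put $A=A_i$ and $Q=Q_i$, and take $w_m$ from Proposition~\ref{PropInner}. The homomorphisms of Section~\ref{SecFFS} satisfy $\iota(\wh Q)<\Gamma\cap\Stab^+(\F)$ and $r(\Gamma\cap\Stab^+(\F))<\wh Q$, and $r\iota$ is the identity. Therefore $\iota(i_{w_m})$ has length at most $Cm$ in $\Out(F_n)$, and length at least $|i_{w_m}|_{\wh Q}/C$ in $\Gamma$. \qed

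\section{Polynomially distorted stabilizers}\label{SecPoly}

Here we prove Theorem~\ref{ThmPoly}. Put $j=d-1\ge1$. We first construct a subgroup $K$ of $A=\la a,b\ra$ whose inner automorphisms have distortion $m^{j+1}$ in $\Aut(A)$, and then build a stabilizer from it.

Let $z=aba^{-1}b^{-1}$, and define automorphisms
$$\alpha\colon a\mapsto a,\ b\mapsto ba^2,\qquad\qquad\beta\colon a\mapsto ab^2,\ b\mapsto b.$$
Both fix $z$. Their images freely generate a finite index subgroup of $\Out(A)=GL_2(\Z)$.

Call a word \emph{monotone} if neither generator occurs in it with both signs. We recall some classical facts about a cyclically reduced primitive word $p$, with exponent sums $(x,y)$ in $a$ and $b$ \cite{CMZ}. Its conjugacy class is determined by $(x,y)$. It is monotone. If $|x|\le|y|$, then $a^{\pm2}$ does not occur in the periodic word $p^\infty$, and symmetrically if $|y|\le|x|$.

\subsection{The subgroup $K$}
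Let $X$ be the labelled graph with vertex set $\Z$ in which $i$ and $i+1$ are joined by two oppositely directed edges. Both edges are labelled $a$ if $i$ is even, and $b$ if $i$ is odd. We call this pair of edges the $i$th \emph{link}. The graph $X$ covers the rose, so a word labels a unique path from each vertex. A \emph{window} of width $r$ is a union of $r$ consecutive links; a window of width $0$ is a vertex.

Let $\Sigma$ be the window formed by the links $-j,\dots,j-1$. It has $j$ links of each label, and its two end links have different labels. For a large integer $q$, define
$$K=\bigl\la\,\pi_1(\Sigma,0),\ z^q,\ b^{-1}z^qb\,\bigr\ra<A.$$

The core graph $Y$ of $K$ is obtained by attaching loops labelled $z^q$ to $\Sigma$ at the vertices $0$ and $-1$, and folding. A path in $X$ labelled by $z^\infty$ never reverses direction. So each loop folds into $\Sigma$ until its two ends have left through opposite ends of $\Sigma$. A two-letter word occurs at most once in the cyclic words $z$ and $z^{-1}$ together. So beyond each end of $\Sigma$ the two loops fold along at most one more edge. Thus, for large $q$, the graph $Y$ consists of $\Sigma$, at most one further edge at each end of $\Sigma$, and two long arcs labelled by subwords of $z^\infty$.

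No three consecutive letters of $z^{\pm\infty}$ form a monotone word. Hence a monotone path can run at most two edges into either arc, and we obtain:
\begin{itemize}
\item[$(*)$] A monotone path in $Y$ lies in $\Sigma$, or is empty, once at most three edges are deleted from each end.
\end{itemize}

For a finitely generated subgroup $H$ of a free group and $g\ne1$, let $\mu_H(g)$ be the number of cosets $Hx$ such that $xg^kx^{-1}\in H$ for some $k\ge1$. This is the number of lifts of the parameterized periodic path $g^\infty$ to the core graph of $H$. The function $\mu_H$ on conjugacy classes is invariant under $\Stab[H]$. By construction $\mu_K(z)\ge2$.

\begin{lemma}\label{LemFinite}
The stabilizer of $[K]$ in $\Out(A)$ is finite.
\end{lemma}

\begin{proof}
By $(*)$, for primitive $p$ every lift of $p^\infty$ lies in $\Sigma$. In particular $\mu_K(a^{\pm1})=\mu_K(b^{\pm1})=2j$.

In any other cyclically reduced primitive word both generators occur, and one of them, say $b$, is isolated. A lift of $p^\infty$ is determined by the edge to which it sends a given letter $b^{\pm1}$. That letter has a letter $a^{\pm1}$ on each side, so the edge does not belong to an end link of $\Sigma$. There are $2j-2$ such $b$-edges, so $\mu_K(p)\le2j-2$.

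The stabilizer of $[K]$ therefore permutes the classes of $a^{\pm1}$ and $b^{\pm1}$, and so it is finite.
\end{proof}

\subsection{Primitive words in a window}
Let $\mathcal B$ consist of $a$, $b$, $ab$, $ab^{-1}$ and their inverses. On exponent sums, $\alpha^k$ acts by $(x,y)\mapsto(x+2ky,y)$, and $\beta^k$ acts symmetrically. We can decrease $|x|+|y|$ by one of these unless $xy=0$ or $|x|=|y|$. Hence every primitive conjugacy class is the image of an element of $\mathcal B$ under $\la\alpha,\beta\ra$.

\begin{lemma}\label{LemWindow}
Let $m\ge1$, and let $\Psi$ be a product of alternating powers of $\alpha$ and $\beta$, with nonzero exponents of absolute value at most $m$. Let $p$ be the cyclic reduction of $\Psi(c)$, where $c\in\mathcal B$. If a subword $v$ of $p^\infty$ labels a path in a window of width $2i$, then
$$\min(|v|,|p|)\le(16m)^i.$$
\end{lemma}

\begin{proof}
We induct on $i$. For $i=0$ the word $v$ is empty, so let $i\ge1$. If the rightmost power in $\Psi$ fixes $c$, delete it. If $\Psi$ is now empty, then $|p|\le2$ and we are done. Otherwise, by symmetry, $\Psi=\alpha^k\Psi'$. Let $p'$ be the cyclic reduction of $\Psi'(c)$.

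A nonzero power of $\alpha$ sends vectors with $|x|\le|y|$ to vectors with $|y|\le|x|$, and a nonzero power of $\beta$ does the reverse. Every element of $\mathcal B$ not fixed by $\alpha$ has $|x|\le|y|$, and symmetrically for $\beta$. It follows that the exponent sums of $p'$ satisfy $|x|\le|y|$.

So $p'^\infty$ consists of letters $b^\epsilon$, for a fixed sign $\epsilon$, separated by words $a^e$ with $e\in\{0,\pm1\}$. We obtain $p^\infty$ by replacing each $e$ by $e+2\epsilon k$. This new exponent is nonzero, has the same parity as $e$, and has absolute value at most $2m+1$. In particular $|p|\le(2m+2)|p'|$.

Suppose that $v$ contains $s$ letters $b^\epsilon$, and call all but the first and last of them \emph{inner}. Let $v'$ be the subword of $p'^\infty$ running from the first inner letter to the last; it is empty if $s\le2$. Then
$$|v|\le(2m+2)(s+1)\le(2m+2)(|v'|+3).$$
In $v$, each inner letter is preceded and followed by $a^{\pm1}$. So it is read in a link that is not an end link of the window. By parity, $v'$ labels a path that crosses the same $b$-edges as the inner letters of $v$. Each letter $a^{\pm1}$ of $v'$ is isolated, so it is read in a link lying between two of these $b$-links.

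Thus $v'$ labels a path in the window of width $2i-2$ obtained by deleting the two end links. By induction,
$$\min(|v|,|p|)\le(2m+2)\bigl(\min(|v'|,|p'|)+3\bigr)\le4m\cdot4(16m)^{i-1}.\qedhere$$
\end{proof}

\subsection{The distortion of $K$ in $\Aut(A)$}

\begin{proposition}\label{PropK}
The subgroup $\{i_w:w\in K\}$ has distortion $\simeq m^{j+1}$ in $\Aut(A)$.
\end{proposition}

Since $K$ is undistorted in $A$, we may measure $w\in K$ by its length $|w|$ as a reduced word in $a$ and $b$.

\paragraph{The lower bound.}
Let $\gamma_1,\gamma_2,\gamma_3,\dots$ be $\alpha,\beta,\alpha,\dots$, and put $\Phi_m=\gamma_j^m\cdots\gamma_1^m$. Then $y=\Phi_m(b)$ is a positive word of length at least $(2m)^j$.

The path from $0$ labelled $\alpha^m(b^{-1})=a^{-2m}b^{-1}$ ends at $-1$ and lies in the links $-1$ and $0$. Applying a power of $\alpha$ or $\beta$ to the label of a path preserves its endpoints, and adds at most one link on each side. So the path from $0$ labelled $y^{-1}$ lies in $\Sigma$ and ends at $-1$. That is, $y^{-1}b\in\pi_1(\Sigma,0)$. With $u=b^{-1}z^qb\,z^q$, it follows that
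$$w_m=\Phi_m(u^m)=(y^{-1}z^qy\,z^q)^m\in K.$$
Since $y$ is monotone, at most two of its letters cancel at each junction. So $|w_m|\ge2m(|y|-4)\ge m^{j+1}$ for large $m$. On the other hand, $i_{w_m}=\Phi_m\,i_u^m\,\Phi_m^{-1}$ has length at most $Cm$ in $\Aut(A)$.

\paragraph{The upper bound.}
For a basis $(g,h)$ of $A$, let $I(g,h)=\Ax(g)\cap\Ax(h)$ in the Cayley tree. This set is nonempty. Otherwise the core graph of $\la g,h\ra=A$ would consist of two circles joined by an arc, whereas it is the rose. Its length is at most the sum of the translation lengths of $g$ and $h$, since otherwise a commutator of $g^{\pm1}$ and $h^{\pm1}$ would fix a point.

Any two of $g$, $h$, $gh$ form a basis, so their axes meet pairwise. Three pairwise intersecting subtrees have a common point. Hence
$$I(g,h)\cap I(g,gh)\ne\emptyset.$$

Generate $\Aut(A)$ by the interchange of $a$ and $b$, the inversion of $a$, and the automorphism fixing $a$ with $b\mapsto ab$. Suppose that $w\in K$ and that $i_w$ is a product of $m\ge1$ generators or their inverses. Let $\Theta_0,\dots,\Theta_m$ be the initial subproducts, and put $I_l=I(\Theta_l(a),\Theta_l(b))$. Consecutive segments $I_l$ intersect, while $I_0=\{1\}$ and $I_m=\{w\}$. So these $m+1$ segments cover $[1,w]$.

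Let $v$ be the subword of $w$ read along $I_l\cap[1,w]$. Let $p$ be the longer of the cyclic reductions of $\Theta_l(a)$ and $\Theta_l(b)$, inverted if necessary. Then $v$ is a subword of $p^\infty$, and $|v|\le2|p|$. In particular $v$ is monotone. Since $w$ labels a reduced loop in $Y$, property $(*)$ gives a subword $v_0$ of $v$, with $|v|\le|v_0|+6$, that labels a path in $\Sigma$.

The group $\la\alpha,\beta\ra$ has finite index in $\Out(A)$. So in $\Out(A)$ we can write $[\Theta_l]=[\Psi_0]\sigma$, where $\Psi_0$ has length at most $Cm$ in $\alpha,\beta$, and $\sigma$ lies in a fixed finite set. Each of the finitely many classes $\sigma(a^{\pm1})$, $\sigma(b^{\pm1})$ is the image of an element of $\mathcal B$ under $\la\alpha,\beta\ra$. Hence $p$ has the form required by Lemma~\ref{LemWindow}, with $Cm$ in place of $m$. As $\Sigma$ has width $2j$,
$$|v_0|\le2\min(|v_0|,|p|)\le2(16Cm)^j.$$
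Summing over $l$ gives $|w|\le Cm^{j+1}$. This proves Proposition~\ref{PropK}. \qed

\subsection{Proof of Theorem~\ref{ThmPoly}}
Write $F_n=A*B$ with $\rank(B)=n-2\ge1$. Let $L<B$ have index~$2$, and put
$$H=K*L.$$
Represent $F_n$ by roses for $A$ and $B$ joined by an edge $e$. The core graph of $H$ consists of $Y$ and a double cover of the second rose, joined by a single lift of $e$.

If $g$ is not conjugate into $A$ or $B$, then $g^\infty$ crosses $e$, and so $\mu_H(g)\le1$. On the other hand, $\mu_H(g)\ge2$ for $g=z$ and for all nontrivial $g\in B$. Since $z$ lies in no proper free factor of $A$, the support of $\{[g]:\mu_H(g)\ge2\}$ is $\F=\{[A],[B]\}$. So $\Stab[H]$ has a subgroup $\Gamma$ of index at most~$2$ contained in
$$\Stab(\F)=\Aut(A)\times\Aut(B).$$

Suppose that $(\Phi,\Psi)\in\Gamma$, so that $\Phi(K)*\Psi(L)$ is conjugate to $K*L$. Then their core graphs are isomorphic over the base graph. The isomorphism matches the unique lifts of $e$, and hence matches the base points. So $\Phi(K)=K$ and $\Psi(L)=L$. The converse is clear, and therefore
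$$\Gamma=\{\Phi:\Phi(K)=K\}\times\{\Psi:\Psi(L)=L\}.$$
The second factor has finite index in $\Aut(B)$. The first contains $\{i_w:w\in K\}$ with finite index, by Lemma~\ref{LemFinite} and because $K$ has finite index in its normalizer.

By Proposition~\ref{PropK}, the distortion of $\Gamma$ in $\Aut(A)\times\Aut(B)$ is $\simeq m^{j+1}=m^d$. By Theorem~\ref{ThmHM}(1), the group $\Aut(A)\times\Aut(B)$ is undistorted in $\Out(F_n)$. Hence $\Stab[H]$ has distortion $\simeq m^d$ in $\Out(F_n)$. \qed

\begin{thebibliography}{CMZ81}

\bibitem[Ali02]{Ali} E.~Alibegovi\'c, \emph{Translation lengths in ${\rm Out}(F_n)$}, Geom. Dedicata \textbf{92} (2002), 87--93.

\bibitem[BFH97]{BFH97} M.~Bestvina, M.~Feighn, and M.~Handel, \emph{Laminations, trees, and irreducible automorphisms of free groups}, Geom. Funct. Anal. \textbf{7} (1997), 215--244.

\bibitem[BFH00]{BFH00} M.~Bestvina, M.~Feighn, and M.~Handel, \emph{The Tits alternative for ${\rm Out}(F_n)$. I}, Ann. of Math. \textbf{151} (2000), 517--623.

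\bibitem[BFH23]{BFH23} M.~Bestvina, M.~Feighn, and M.~Handel, \emph{A McCool Whitehead type theorem for finitely generated subgroups of ${\rm Out}(F_n)$}, Ann. H. Lebesgue \textbf{6} (2023); arXiv:2009.10052.

\bibitem[BH92]{BH} M.~Bestvina and M.~Handel, \emph{Train tracks and automorphisms of free groups}, Ann. of Math. \textbf{135} (1992), 1--51.

\bibitem[BI15]{BI} B.~H. Bowditch and F.~Iezzi, \emph{Projections of the sphere graph to the arc graph of a surface}, arXiv:1512.04420.

\bibitem[CMZ81]{CMZ} M.~Cohen, W.~Metzler, and A.~Zimmermann, \emph{What does a basis of $F(a,b)$ look like?}, Math. Ann. \textbf{257} (1981), 435--445.

\bibitem[Coo87]{Coo} D.~Cooper, \emph{Automorphisms of free groups have finitely generated fixed point sets}, J. Algebra \textbf{111} (1987), 453--456.

\bibitem[CP12]{CP} M.~Clay and A.~Pettet, \emph{Relative twisting in Outer space}, J. Topol. Anal. \textbf{4} (2012), 173--201.

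\bibitem[CV86]{CV} M.~Culler and K.~Vogtmann, \emph{Moduli of graphs and automorphisms of free groups}, Invent. Math. \textbf{84} (1986), 91--119.

\bibitem[DF05]{DF} G.-A. Diao and M.~Feighn, \emph{The Grushko decomposition of a finite graph of finite rank free groups: an algorithm}, Geom. Topol. \textbf{9} (2005), 1835--1880.

\bibitem[Dun85]{Dun} M.~J. Dunwoody, \emph{The accessibility of finitely presented groups}, Invent. Math. \textbf{81} (1985), 449--457.

\bibitem[Ger84]{Ger} S.~M. Gersten, \emph{On Whitehead's algorithm}, Bull. Amer. Math. Soc. \textbf{10} (1984), 281--284.

\bibitem[GL15a]{GLa} V.~Guirardel and G.~Levitt, \emph{Splittings and automorphisms of relatively hyperbolic groups}, Groups Geom. Dyn. \textbf{9} (2015), 599--663.

\bibitem[GL15b]{GLb} V.~Guirardel and G.~Levitt, \emph{McCool groups of toral relatively hyperbolic groups and stabilizers of automorphisms}, Algebr. Geom. Topol. \textbf{15} (2015), 3485--3534.

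\bibitem[Hen19]{Hen} S.~Hensel, \emph{(Un)distorted stabilisers in the handlebody group}, arXiv:1901.04387.

\bibitem[HH15]{HH} U.~Hamenst\"adt and S.~Hensel, \emph{Spheres and projections for ${\rm Out}(F_n)$}, J. Topol. \textbf{8} (2015), 65--92.

\bibitem[HM13]{HM13} M.~Handel and L.~Mosher, \emph{Lipschitz retraction and distortion for subgroups of ${\rm Out}(F_n)$}, Geom. Topol. \textbf{17} (2013), 1535--1579; section numbers refer to arXiv:1009.5018.

\bibitem[HM20]{HM20} M.~Handel and L.~Mosher, \emph{Subgroup decomposition in ${\rm Out}(F_n)$}, Mem. Amer. Math. Soc. \textbf{264} (2020).

\bibitem[Hor16]{Hor} C.~Horbez, \emph{A short proof of Handel and Mosher's alternative for subgroups of ${\rm Out}(F_N)$}, Groups Geom. Dyn. \textbf{10} (2016), 709--721.

\bibitem[Kal92]{Kal} S.~Kalajd\v{z}ievski, \emph{Automorphism group of a free group: centralizers and stabilizers}, J. Algebra \textbf{150} (1992), 435--502.

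\bibitem[McC75]{McC} J.~McCool, \emph{Some finitely presented subgroups of the automorphism group of a free group}, J. Algebra \textbf{35} (1975), 205--213.

\bibitem[Sta99]{Sta} J.~R. Stallings, \emph{Whitehead graphs on handlebodies}, Geometric group theory down under (Canberra, 1996), de Gruyter, 1999, 317--330.

\bibitem[ZVC80]{ZVC} H.~Zieschang, E.~Vogt, and H.-D. Coldewey, \emph{Surfaces and planar discontinuous groups}, Lecture Notes in Math. 835, Springer, 1980.

\end{thebibliography}

\end{document}
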